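\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notat}[thm]{Notation}
\newtheorem{ex}[thm]{Example}

\newcommand{\lra}{\longrightarrow}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\MM}{\mathfrak{m}}
\newcommand{\af}{\mathfrak{a}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pd}{pd}
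\DeclareMathOperator{\Spec}{Spec}

\title{A Lefschetz theorem for arithmetically Gorenstein schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\bf Abstract:} We prove a Lefschetz theorem for arithmetically
Gorenstein subschemes of complex projective space, which may be
singular, reducible or nonreduced. It applies to every piece of the
Hodge filtration, and for the first two pieces it goes beyond the range
of Barth's theorem for manifolds. As a consequence, in every codimension
$c\geq 2$ there is a smooth glicci variety that is not the support of
any arithmetically Gorenstein scheme. We also determine which generic
determinantal ideals are radicals of licci ideals.

\begin{center}{\bf Introduction}\end{center}

Gorenstein liaison rests on the idea that, in codimension three or more,
arithmetically Gorenstein schemes are the right substitute for complete
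intersections. Its guiding question has been whether all arithmetically
Cohen-Macaulay schemes are glicci, that is, whether they belong to the
G-liaison class of a complete intersection. This was established for
standard determinantal schemes by Kleppe, Migliore, Mir\'o-Roig, Nagel
and Peterson in \cite{kmmnp}, and for symmetric determinantal schemes by
Gorla in \cite{go}. Migliore and Nagel showed in \cite{mn} that a
generically Gorenstein, arithmetically Cohen-Macaulay scheme becomes
glicci once a variable is added. See \cite{ehs} and \cite{so} for more
recent results.

We do not settle that question here. We study two other questions raised
by the same idea. The first is how much of the Lefschetz theorem for
complete intersections survives for Gorenstein schemes. The schemes that
occur as links are reducible or nonreduced, so a useful answer cannot
restrict the singularities. The second is the Gorenstein version of the
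problem of set-theoretic complete intersections: is every arithmetically
Cohen-Macaulay variety the support of an arithmetically Gorenstein
scheme? The answer is positive if one may enlarge the ambient space
(Remark~\ref{stable}). In codimension two it is negative, since
Gorenstein ideals of height two are complete intersections and the
number of equations is then an obstruction (see \cite{bs}). In higher
codimension a Gorenstein ideal can have arbitrarily many generators, and
this obstruction disappears.

Let $X\subset\PP^n$ have pure codimension $c$. If $X$ is smooth, Barth's
theorem \cite{ba} says that $H^i(\PP^n,X;\CC)=0$ for $i\leq n-2c+1$.
Hartshorne and Ogus proved related factoriality theorems for local rings
of small embedding codimension in \cite{ho}. For arbitrary $X$, a theorem
of Faltings \cite{fa} gives vanishing up to degree about $n/c$. The
effect of depth on the cohomology in the lowest degrees was studied by
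Varbaro \cite{va}, by Dao and Takagi \cite{dt}, and by Ma, Schwede and
Shimomoto \cite{mss}.

Our main result is Theorem~\ref{main}. For every arithmetically
Gorenstein scheme $X$ and every $p$, it gives a range of degrees in which
$\gr_F^pH^i(\PP^n,X;\CC)$ vanishes. For $p\leq 1$ the range is
$i\leq n-2c+2$ if $c$ is even, and $i\leq n-2c+3$ if $c$ is odd. It
follows that $X$ has the rational cohomology of $\PP^n$ up to degree
about $2n/c$. It also follows that $b_2(X)=1$ as soon as $\dim X>c$, and
as soon as $\dim X\geq c$ if $c$ is odd. The last statement is sharp for
every odd $c$ and for $c=2,4$.

In the first section we construct short free complexes which map to the
powers of a Gorenstein ideal. We use the symmetric powers of a
resolution, as in Weyman's paper \cite{we}, and the splitting of its
tensor square by the transposition, as in Walker's paper \cite{wa}.
Gorenstein duality makes these complexes shorter than they are for other
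Cohen-Macaulay ideals. Section 2 contains the proof of the main theorem.
Its starting point is the familiar fact that the cohomology of the
constant sheaf surjects onto that of the Du Bois complex, which is also
used in \cite{mss}. Related comparisons between the Hodge filtration and
the powers of an ideal appear in the work of Musta\c{t}\u{a} and Popa
\cite{mp}.

In Section 3 we answer the second question. By Theorem~\ref{supp}, the
Segre variety $\PP^1\times\PP^c\subset\PP^{2c+1}$ supports no
arithmetically Gorenstein scheme for any $c\geq 2$, although it is
standard determinantal, hence glicci. The same holds for all generic
standard determinantal schemes that are not complete intersections, and
for the generic symmetric determinantal schemes of codimension three
other than a linear space. We do not know whether the range in
Theorem~\ref{main} is optimal for large $p$. Our method says nothing
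about the supports of curves, or about positive characteristic.

\section{Powers of Gorenstein and licci ideals}

Let $R=\CC[x_0,\ldots,x_n]$ be the coordinate ring of $\PP^n$, and let
$\MM=(x_0,\ldots,x_n)$. In this section $S$ denotes either a regular
local ring containing $\QQ$, or the ring $R$. In the second case all
ideals, complexes and maps are homogeneous, and we omit degree shifts.
Tensor products are over $S$.

\begin{notat}
Let $P$ be a complex with bounded and finitely generated homology. We
write $\pd P$ for the largest $k$ such that $\Ext^k_S(P,S)\neq 0$. This
is the largest homological degree occurring in the minimal free
resolution of $P$. For an ideal $I\subset S$ we let
$$\varphi^j_m(I):\Ext^j_S(S/I^m,S)\lra H^j_I(S)$$
be the natural map.
\end{notat}

\begin{defn}
A {\em model} of $I^m$ is a bounded complex $P$ of finite free modules,
in homological degrees $\geq 0$, together with a map $P\to I^m$ that is a
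quasi-isomorphism on $\Spec S\setminus V(I)$.
\end{defn}

A model need not be a resolution. It is nevertheless enough to control
the maps $\varphi^j_m$.

\begin{lemma}\label{phi}
If $P$ is a model of $I^m$ and $j>\pd P+1$, then $\varphi^j_m(I)=0$.
Moreover, $\varphi^j_m(\sqrt I)=0$.
\end{lemma}

\begin{proof}
Let $U=\Spec S\setminus V(I)$. Since $j\geq 2$, the map $\varphi^j_m(I)$
is the restriction $\Ext^{j-1}_S(I^m,S)\to H^{j-1}(U,\OO_U)$. It factors
through $\Ext^{j-1}_S(P,S)=0$. The map $\varphi^j_m(\sqrt I)$ factors
through $\varphi^j_m(I)$.
\end{proof}

Tensor products of models are models. So if $I$ is Cohen-Macaulay of
height $c$, then $I^m$ has a model of projective dimension $m(c-1)$. For
Gorenstein ideals one can do better.

\begin{thm}\label{gor}
Let $I\subset S$ be a Gorenstein ideal of height $c\geq 2$, and let
$m\geq 1$. Then $I^m$ has a model $P$ with
$$\pd P\leq\begin{cases} m(c-2) & \text{if $c$ is odd and $m$ is even,}\\
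m(c-2)+1 & \text{otherwise.}\end{cases}$$
\end{thm}

\begin{proof}
Let $A=S/I$, let $F$ be the minimal free resolution of $A$, and let $G$
be that of $I$, so that $G_k=F_{k+1}$. The dual complex $F^*$ is a
shifted resolution of $A$. In particular $G_{c-1}$ has rank one, and the
entries of the last differential of $F$ generate $I$. The complex
$\Sym^mG$ is a direct summand of $G^{\otimes m}$, and it is a model of
$I^m$.

Assume that $c$ is even. The generator of $G_{c-1}$ has odd homological
degree, so it occurs at most once in a nonzero monomial of $\Sym^mG$.
Hence $\pd\Sym^mG\leq (c-1)+(m-1)(c-2)$, as required.

From now on let $c\geq 3$ be odd. It suffices to find a model $P$ of
$I^2$ with $\pd P\leq 2c-4$, since we can then use $P^{\otimes k}$ for
$m=2k$ and $P^{\otimes k}\otimes G$ for $m=2k+1$.

We first remove the top homology of $G\otimes G$. The complex
$F\otimes F$ is quasi-isomorphic to $F\otimes A$, whose last differential
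is zero. Therefore $T=H_c(F\otimes F)$ is isomorphic to $A$, and the
canonical morphism $T[c]\to F\otimes F$ splits in the derived category.
The induced map
$$A\cong A\otimes A\cong\Ext^{2c}_S(F\otimes F,S)\lra
\Ext^c_S(T,S)\cong A$$
is then surjective, hence bijective. The kernel of the projection
$F\otimes F\to(G\otimes G)[2]$ is $F_0\otimes F+F\otimes F_0$. It is a
free complex of length $c$, exact in degrees $\geq 2$. So the projection
is an isomorphism on $H_i$ for $i\geq 3$, and on $\Ext^{2c}_S(-,S)$. Let
$Q=\tau_{\leq c-3}(G\otimes G)$ be the homological truncation. We have a
triangle
$$T[c-2]\lra G\otimes G\lra Q$$
whose first map is an isomorphism on $\Ext^{2c-2}_S(-,S)$. Since
$\Ext^k_S(T[c-2],S)=0$ for $k\neq 2c-2$, we obtain
\begin{equation}\label{trunc}
\pd Q\leq 2c-3,\qquad
\Ext^{2c-3}_S(Q,S)\cong\Ext^{2c-3}_S(G\otimes G,S).
\end{equation}

Next we compute how the transposition acts on the last module. The three
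top terms of $G^*$ are the beginning of a resolution of $A$, so
$$\Ext^{2c-3}_S(G\otimes G,S)=H^{2c-3}(G^*\otimes G^*)\cong
\Tor_1^S(A,A)\cong I/I^2.$$
Let $u$ generate $G^*_{c-1}$. It has even degree. The module above is
generated by the cocycles $e\otimes u-u\otimes e$ with
$e\in G^*_{c-2}$, so the transposition acts on it as $-1$. This shows
that $\Ext^{2c-3}_S(\Sym^2G,S)=0$.

Let $P$ be the minimal free resolution of $\tau_{\leq c-3}\Sym^2G$. It is
a direct summand of $Q$ in the derived category, and (\ref{trunc}) gives
$\pd P\leq 2c-4$. The map $P\to H_0(\Sym^2G)\to I^2$ makes it a model of
$I^2$.
\end{proof}

\begin{rmk}
For $c=3$ and $m=2$ the theorem also follows from Herzog's theorem that
the conormal module of a Gorenstein ideal of height three is
Cohen-Macaulay (see \cite{he}).
\end{rmk}

An ideal is {\em licci} if it belongs to the CI-liaison class of a
complete intersection. For such ideals a short model of the square is
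provided by the approximation complex of Herzog, Simis and Vasconcelos
\cite{hsv}.

\begin{prop}\label{licci}
If $I\subset S$ is licci of height $c\geq 2$, then $I^2$ has a model $P$
with $\pd P\leq c$.
\end{prop}

\begin{proof}
Let $K$ be the Koszul complex on a system of generators of $I$, with
cycles $Z_i$, boundaries $B_i$ and homology $H_i$. By Huneke's theorem
\cite{hu}, every nonzero $H_i$ is Cohen-Macaulay of dimension
$\dim S/I$. Thus $\pd H_1\leq c$ and $\pd Z_1\leq c-2$. It follows that
$\pd B_1\leq c-1$ and $\pd Z_2\leq c-2$. So the complex
$$0\lra Z_2\lra Z_1\otimes K_1\lra\Sym^2K_1\lra 0,$$
whose maps are comultiplication and multiplication, has projective
dimension at most $c$. It maps to $I^2$. At a prime that does not contain
$I$ we have $K_1=Z_1\oplus S$ and $Z_2=\bigwedge^2Z_1$, and the map is a
quasi-isomorphism. We take $P$ to be its minimal free resolution.
\end{proof}

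\section{The Lefschetz theorem}

Let $X\subset\PP^n$ be a nonempty closed subscheme of codimension
$c\geq 2$, with saturated ideal $I$ and ideal sheaf $\I$. We write
$H^i(\PP^n,X)$ for relative singular cohomology with complex
coefficients, and $F$ for its Hodge filtration \cite{de}. They depend
only on the support of $X$. Sheaves are taken in the analytic topology,
and we use GAGA without further mention.

\begin{notat}
We set $s(c)=2c-3$ if $c$ is even, and $s(c)=2c-4$ if $c$ is odd.

We let $\Omega=\bigoplus_q\Omega^q_{R/\CC}$ be the de Rham algebra of
$R$, with the filtration $F^w\Omega=\Omega^{\geq w}$. It has an internal
grading in which $x_i$ and $dx_i$ have degree one. We let
$\af=I\oplus\Omega^{\geq 1}$. This is a differential graded (dg) ideal of
$\Omega$, and
$$\af^m=I^m\oplus I^{m-1}\Omega^1\oplus\cdots\oplus I\Omega^{m-1}\oplus
\Omega^{\geq m}.$$
\end{notat}

By a {\em filtered module} we mean an internally graded dg
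$\Omega$-module $M$, with a filtration $M=F^0M\supseteq F^1M\supseteq
\cdots$ by graded dg submodules such that
$\Omega^1\cdot F^wM\subseteq F^{w+1}M$. By the Leibniz rule each
$\gr^wM$ is a complex of graded $R$-modules. We require it to be bounded,
with finitely generated homology. Cohomological degree $k$ is homological
degree $-k$.

\begin{defn}\label{drm}
A {\em de Rham model of order $m$} for $X$ is a filtered module $M$,
concentrated in positive internal degrees, with a map of filtered modules
$\varepsilon:M\to\Omega$ such that:
\begin{enumerate}
\item $\varepsilon(M)\subseteq\af^m$, and
\item each $\gr^w\varepsilon$ is a quasi-isomorphism on
$\Spec R\setminus V(I)$.
\end{enumerate}
We say that $M$ has {\em length at most $\sigma$} if
$\pd\gr^wM\leq\sigma$ for all $w$.
\end{defn}

\begin{ex}\label{ord1}
The ideal $\af^m$ is a de Rham model of order $m$. If $X$ is
arithmetically Cohen-Macaulay, then $\af$ has length at most $c-1$.
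\end{ex}

\begin{ex}\label{ord2}
Let $X$ be arithmetically Cohen-Macaulay and let $P$ be a model of $I^2$.
View $P$ and $I^2$ as dg $\Omega$-modules through the projection
$\Omega\to R$. The fiber product $M=P\times_{I^2}\af^2$ is a de Rham
model of order $2$, with
$$\gr^0M=P,\qquad\gr^1M=I\Omega^1[-1],\qquad
\gr^wM=\Omega^w[-w]\ \text{ for } w\geq 2.$$
Its length is at most $\max\{\pd P,c-2\}$.
\end{ex}

We can now state the Lefschetz theorem.

\begin{thm}\label{main}
Let $X\subset\PP^n$ be an arithmetically Gorenstein scheme of codimension
$c\geq 2$, and let $k\geq 0$. Then
$$\gr^p_FH^i(\PP^n,X)=0$$
in each of the following cases:
\begin{enumerate}
\item $p\leq 2k-1$ and $i\leq n-1-k\,s(c)$,
\item $p\leq 2k$ and $i\leq n-c-k\,s(c)$.
\end{enumerate}
\end{thm}

\begin{proof}
Case (1) is empty for $k=0$. By Example~\ref{ord1}, $X$ has a de Rham
model of order $1$ and length at most $c-1$. By Theorem~\ref{gor} and
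Example~\ref{ord2}, it has one of order $2$ and length at most $s(c)$.
Lemma~\ref{prod} below then provides models of orders $2k$ and $2k+1$,
whose lengths are at most $k\,s(c)$ and $k\,s(c)+c-1$.

So it suffices to show that if $M$ is a de Rham model of order $m$ and
length at most $\sigma$, then
$$H^i(\PP^n,X)=F^pH^i(\PP^n,X)\quad\text{for all }
i\leq n-1-\sigma\text{ and }0\leq p\leq m.$$
We use induction on $p$, the case $p=0$ being clear. Assume the statement
for some $p<m$, and let $i\leq n-1-\sigma$. Since $M$ is also a model of
order $p+1$, Lemma~\ref{hodge} gives a map
$H^i(\PP^n,X)\to\HH^i(\PP^n,\M_p)$ whose kernel lies in $F^{p+1}$. The
target is zero by Lemma~\ref{van}. The three lemmas are proved next.
\end{proof}

\begin{lemma}\label{prod}
If $X$ has de Rham models of orders $m,m'$ and lengths at most
$\sigma,\sigma'$, then it has one of order $m+m'$ and length at most
$\sigma+\sigma'$.
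\end{lemma}

\begin{proof}
We construct the derived tensor product over $\Omega$ of the two models
$M$ and $M'$. In $\Omega\otimes_\CC\Omega$ let
$y_i=x_i\otimes 1-1\otimes x_i$, for $i=0,\ldots,n$. Let
$$C=(\Omega\otimes_\CC\Omega)[\xi_0,\ldots,\xi_n,\eta_0,\ldots,\eta_n]$$
be the graded commutative dg algebra in which $\xi_i$ has cohomological
degree $-1$, $\eta_i$ has cohomological degree $0$, both have internal
degree one, and
$$d\xi_i=y_i-\eta_i,\qquad d\eta_i=dy_i.$$
Filter $C$ by giving $\xi_i$ weight $0$ and $\eta_i$ weight $1$.
Multiplication extends to a map of filtered dg algebras $C\to\Omega$ that
kills the new variables. In $\gr C$ we have $d\xi_i=y_i$ and
$d\eta_i=dy_i$. So $\gr C$ is the tensor product of $\gr\Omega$ with the
complexes $\CC[y_i,\xi_i]$ and $\CC[dy_i,\eta_i]$. Each of these resolves
$\CC$, because the characteristic is zero. Hence $\gr C\to\gr\Omega$ is a
quasi-isomorphism.

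Let
$$N=C\otimes_{\Omega\otimes\Omega}(M\otimes_\CC M'),$$
with the tensor product filtration and with $\Omega$ acting through the
first factor. It is concentrated in positive internal degrees. The map
$N\to C\to\Omega$ induced by $\varepsilon\otimes\varepsilon'$ has image
in $\af^{m+m'}$.

Filter the complex $\gr^wN$ by the degree $e$ in the variables $\eta_i$.
This is a finite filtration by subcomplexes. The Koszul complex on the
$y_i$ resolves $R$ over $R\otimes_\CC R$, so the successive quotients are
finite direct sums of complexes
$$\gr^aM\otimes^{L}_R\gr^bM',\qquad a+b+e=w.$$
Therefore $\gr^wN$ has finitely generated homology and
$\pd\gr^wN\leq\sigma+\sigma'$. The same filtration shows that
$\gr^wN\to\gr^wC$ is a quasi-isomorphism off $V(I)$. This proves (2) of
Definition~\ref{drm}.
\end{proof}

A filtered module $M$ gives a complex of sheaves on $\PP^n$. Its terms
are the analytic sheaves associated to the graded $R$-modules $M^k$, and
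its differential is extended by the Leibniz rule. We write $\M_p$ for the
complex obtained in this way from $M/F^{p+1}M$.

\begin{lemma}\label{van}
If $M$ is a de Rham model of length at most $\sigma$, then
$\HH^i(\PP^n,\M_p)=0$ for all $p$ and all $i\leq n-1-\sigma$.
\end{lemma}

\begin{proof}
It is enough to treat the sheafification of each $\gr^wM$. Replace
$\gr^wM$ by its minimal free resolution $L$, which lies in cohomological
degrees $\geq-\sigma$. The spectral sequence with
$E_1^{a,b}=H^b(\PP^n,\widetilde{L^a})$ is concentrated in the rows $b=0$
and $b=n$. The first row computes the part of internal degree zero of the
cohomology of $\gr^wM$, which vanishes. The second row lies in total
degrees $\geq n-\sigma$.
\end{proof}

Let $j:U=\PP^n\setminus X\to\PP^n$ be the inclusion, so that
$H^i(\PP^n,X)=H^i(\PP^n,j_!\CC)$. For every complex $\mathcal K$ we have
the adjunction
\begin{equation}\label{adj}
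\Hom(j_!\CC,\mathcal K)=\Hom(\CC_U,\mathcal K|_U)
\end{equation}
in the derived category.

\begin{lemma}\label{hodge}
Let $M$ be a de Rham model of order $p+1$. There is a unique morphism
$j_!\CC\to\M_p$ whose composition with $\varepsilon$ is, on $U$, the
inclusion of the constants. If
$H^{i-2}(\PP^n,X)=F^pH^{i-2}(\PP^n,X)$, then the kernel of
$$H^i(\PP^n,X)\lra\HH^i(\PP^n,\M_p)$$
is contained in $F^{p+1}H^i(\PP^n,X)$.
\end{lemma}

\begin{proof}
For a smooth variety $Y$ over $\PP^n$, consider the pullback to $Y$ of
the $\CC^*$-bundle $\CC^{n+1}\setminus 0\to\PP^n$. Let $\A_Y$ be the
complex on $Y$ of $\CC^*$-invariant holomorphic forms on this bundle. In
particular $\A_{\PP^n}$ is the sheafification of $\Omega$. Denote by
$\A_Y^{\leq p}$ the quotient by the forms of degree $>p$. Contraction
with the Euler vector field gives an exact sequence, functorial in $Y$,
\begin{equation}\label{euler}
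0\lra\Omega_Y^{\leq p}\lra\A_Y^{\leq p}\lra\Omega_Y^{\leq p-1}[-1]\lra 0.
\end{equation}
The map $\varepsilon:\M_p\to\A^{\leq p}_{\PP^n}$ is a quasi-isomorphism
on $U$, so the first assertion follows from (\ref{adj}).

Let $X_\bullet\to X_{\rm red}$ be a proper hypercovering by smooth
projective varieties, and let $a:X_\bullet\to\PP^n$ be the induced map.
For $\mathcal K=\CC$, $\Omega^{\leq q}$ or $\A^{\leq p}$, put
$$\mathcal K_{\rm rel}={\rm Cone}\,(\mathcal K_{\PP^n}\lra
Ra_*\mathcal K_{X_\bullet})[-1].$$
Then $\CC_{\rm rel}\cong j_!\CC$. By the degeneration of the Hodge
spectral sequence \cite[\S 8]{de}, the map
$\CC_{\rm rel}\to\Omega^{\leq q}_{\rm rel}$ identifies
$\HH^i(\Omega^{\leq q}_{\rm rel})$ with $H^i(\PP^n,X)/F^{q+1}$. So
(\ref{euler}) gives an exact sequence
$$H^{i-2}(\PP^n,X)/F^p\lra H^i(\PP^n,X)/F^{p+1}\lra
\HH^i(\A^{\leq p}_{\rm rel}).$$
The first term is zero by assumption. Hence the kernel of
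$H^i(\PP^n,X)\to\HH^i(\A^{\leq p}_{\rm rel})$ is exactly $F^{p+1}$.

By (1) of Definition~\ref{drm}, the image of $\M_p$ lies in
$\I\cdot\A^{\leq p}_{\PP^n}$, and so it pulls back to zero on
$X_\bullet$. Thus $\varepsilon$ lifts to a morphism
$\M_p\to\A^{\leq p}_{\rm rel}$. The composite
$j_!\CC\to\M_p\to\A^{\leq p}_{\rm rel}$ agrees with the natural map on
$U$, hence everywhere by (\ref{adj}). This proves the second assertion.
\end{proof}

The proof of Theorem~\ref{main} is now complete. We record what it says
about Betti numbers.

\begin{cor}\label{betti}
Let $X\subset\PP^n$ be arithmetically Gorenstein of codimension
$c\geq 2$.
\begin{enumerate}
\item The restriction $H^i(\PP^n,\QQ)\to H^i(X,\QQ)$ is bijective for
$$i<4\left\lfloor\frac{n-1}{s(c)+4}\right\rfloor.$$
\item If $\dim X\geq c+1$, or if $c$ is odd and $\dim X\geq c$, then
$H^2(X,\QQ)$ is spanned by the hyperplane class.
\end{enumerate}
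\end{cor}

\begin{proof}
Let $k\geq 1$, and assume that $i\leq 4k$ and $i\leq n-1-k\,s(c)$. We
claim that $H^i(\PP^n,X)=0$. Since $s(c)\geq c-1$ we have $i\leq\dim X$,
so $H^i(\PP^n)\to H^i(X)$ is injective. Then $H^i(\PP^n,X)$ is a quotient
of $H^{i-1}(X)$, and its weights are at most $4k-1$. If it were nonzero,
Hodge symmetry would give $\gr^p_FH^i(\PP^n,X)\neq 0$ for some
$p\leq 2k-1$. This contradicts Theorem~\ref{main}.

For (1), take $k=\lfloor (n-1)/(s(c)+4)\rfloor$. For (2), take $k=1$ and
$i=3$.
\end{proof}

\begin{ex}
The Grassmannian $G(2,5)\subset\PP^9$ is arithmetically Gorenstein of
codimension $3$. Theorem~\ref{main} gives $\gr_F^2H^i(\PP^9,G(2,5))=0$
for $i\leq 4$. This is sharp, because $G(2,5)$ has a primitive class of
type $(2,2)$. The Segre varieties $\PP^1\times\PP^1\subset\PP^4$ and
$\PP^2\times\PP^2\subset\PP^8$ are arithmetically Gorenstein, with
$\dim X=c$ and $b_2=2$. So Corollary~\ref{betti}(2) is sharp for $c=2,4$.
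For odd $c$, see Example~\ref{last}.
\end{ex}

\section{Determinantal varieties as supports}

\begin{defn}
A radical ideal of a regular local ring is {\em set-theoretically
Gorenstein} if it is the radical of a Gorenstein ideal. It is {\em
set-theoretically licci} if it is the radical of a licci ideal. We use
the same words for a homogeneous ideal of $R$ when they apply to its
localization at $\MM$.
\end{defn}

If a variety is the support of an arithmetically Gorenstein scheme, then
its ideal is set-theoretically Gorenstein. The definition also allows
Gorenstein ideals that are not homogeneous.

\begin{rmk}\label{stable}
Let $A$ be the coordinate ring of an arithmetically Cohen-Macaulay scheme
$X$. The trivial extension $A\ltimes\omega_A(-e)$ is Gorenstein (see
\cite{re}), and it is positively graded for $e\gg 0$. For each generator
$y$ of $\omega_A(-e)$, adjoin a variable $v$ of degree one with the
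relation $v^{\deg y}=y$. The result is a standard graded Gorenstein
algebra. So $X$ is the support of an arithmetically Gorenstein scheme in
a larger projective space.
\end{rmk}

For Segre varieties, Lemma~\ref{hodge} turns a cohomology class into an
obstruction that is preserved by localization.

\begin{prop}\label{segre}
Let $I\subset R$ be the ideal of the Segre variety
$X=\PP^a\times\PP^b\subset\PP^n$, where $a,b\geq 1$, $a+b\geq 3$ and
$n=ab+a+b$. Then $\varphi_2^{n-2}(I)\neq 0$.
\end{prop}

\begin{proof}
We have $H^1(\PP^n,X)=0$, and $H^3(\PP^n,X)$ is one-dimensional of type
$(1,1)$. By Lemma~\ref{hodge} applied to $M=\af^2$, the space
$H^3(\PP^n,X)$ injects into $\HH^3(\PP^n,\M_1)$, where
$$\M_1=[\,\I^2\lra\I(-1)^{n+1}\,].$$
Since $H^2(\I(-1))=H^1(\OO_X(-1))=0$, it also injects into $H^3(\I^2)$.
By (\ref{adj}), this injection is induced by the inclusion
$j_!\CC\subset\I^2$, which factors through $\I^t$ for every $t\geq 2$.
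Hence $H^3(\I^t)\to H^3(\I^2)$ is nonzero for every $t\geq 2$. By graded
local duality, so is
$$\Ext^{n-2}_R(R/I^2,R)\lra\Ext^{n-2}_R(R/I^t,R).$$
The source is finitely generated, so its map to the direct limit
$H^{n-2}_I(R)$ is nonzero.
\end{proof}

The Veronese surface has the rational cohomology of $\PP^2$, so for
symmetric matrices we need torsion coefficients. In height three these
are handled by the Pfaffian structure theorem and a standard Lefschetz
argument. The next statement is close to the purity theorems of Cutkosky
\cite{cu}, and it may be known to experts.

\begin{prop}\label{three}
Let $Z$ be a subscheme of a smooth complex variety $V$. Assume that $Z$
is Gorenstein of codimension three and dimension at least three at a
closed point $x$. Then $H^2_{\{x\}}(Z,\FF_2)=0$.
\end{prop}

\begin{proof}
By the theorem of Buchsbaum and Eisenbud \cite{be}, after shrinking $V$
we have $Z=f^{-1}(\Sigma)$. Here $f$ maps $V$ to a space of alternating
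matrices of odd size, and $\Sigma$ is the locus of corank at least three.
Stratify $\Sigma$ by rank. A transversal slice to a stratum that is not
open is the cone $\Sigma_k$ of alternating matrices of size $2k+1$ and
corank at least three, for some $k\geq 2$. This cone is irreducible and
normal (see \cite{kl}). It contains a dense orbit of ${\rm SL}_{2k+1}$
with connected stabilizer. Hence $\Sigma_k\setminus 0$ is connected and
simply connected, and
\begin{equation}\label{slice}
H^q_{\{0\}}(\Sigma_k,\FF_2)=0\quad\text{for } q\leq 2.
\end{equation}

Let $e=\dim\Sigma$. Perverse truncation gives a triangle
$K\to\FF_2\to Q$ on $\Sigma$, with $K\in{}^pD^{\leq e-1}$ and
$Q\in{}^pD^{\geq e}$. We claim that $\mathcal H^q(K)=0$ for $q\leq 2$.
Otherwise take $q$ minimal with $\mathcal H^q(K)\neq 0$, and let
$\iota:B\to\Sigma$ be a stratum that is open in the support of this
sheaf. Then $\mathcal H^q(\iota^!K)\neq 0$ and $q<e-\dim B$. So
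$\mathcal H^{q-1}(\iota^!Q)=0$, and $\mathcal H^q(\iota^!\FF_2)\neq 0$.
This is impossible if $B$ is open in $\Sigma$, since then $q<0$, and it
contradicts (\ref{slice}) otherwise.

The map $f$ is the composite of its graph and a smooth projection. The
graph is cut out by $e+3$ equations, and restriction to the zero set of a
function sends ${}^pD^{\geq r}$ to ${}^pD^{\geq r-1}$ (see
\cite[4.1.10]{bbd}). Therefore $f^{-1}Q\in{}^pD^{\geq\dim Z}$, and
$H^2_{\{x\}}(f^{-1}Q)=0$. By the claim $H^2_{\{x\}}(f^{-1}K)=0$ as well.
\end{proof}

\begin{thm}\label{supp}
Let $Y$ be an $a\times b$ matrix of indeterminates over $\CC$, with
$2\leq t\leq a\leq b$.
\begin{enumerate}
\item The ideal of maximal minors $I_a(Y)$ is set-theoretically
Gorenstein if and only if $a=b$. In particular, for $c\geq 2$ the variety
$\PP^1\times\PP^c\subset\PP^{2c+1}$ is not the support of an
arithmetically Gorenstein scheme.
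\item The ideal $I_t(Y)$ is set-theoretically licci if and only if $t=a$
and $b\leq a+1$.
\item If $W$ is a symmetric $m\times m$ matrix of indeterminates and
$m\geq 3$, then $I_{m-1}(W)$ is not set-theoretically Gorenstein.
\end{enumerate}
\end{thm}

\begin{proof}
A principal ideal is Gorenstein and licci, and a Cohen-Macaulay ideal of
height two is licci by Gaeta's theorem. This proves the sufficiency in
(1) and (2).

Assume now that $b>t$. Let $c=(a-t+1)(b-t+1)$ be the height of $I_t(Y)$,
and let $e=a+b-2t+2$. Localize at the prime ideal $I_{t-1}(Y)$. There a
minor of size $t-2$ is a unit. By row and column operations, the
localization is a flat local extension of $\CC[Y']_{(Y')}$, where $Y'$ is
a generic matrix of size $(a-t+2)\times(b-t+2)$, and $I_t(Y)$ is extended
from $I_2(Y')$ (see \cite[Proposition 2.4]{bv}). The ideal $I_2(Y')$
defines a Segre variety of dimension $e\geq 3$ in $\PP^{c+e}$. By
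Proposition~\ref{segre} and flat base change,
\begin{equation}\label{obs}
\varphi_2^{c+e-2}(I_t(Y))\neq 0
\end{equation}
in this localization, and hence in the local ring at the origin.

(1) Here $t=a$ and $e=c+1$, so the exponent in (\ref{obs}) is $2c-1$. If
$I_a(Y)$ were the radical of a Gorenstein ideal, then Theorem~\ref{gor}
and Lemma~\ref{phi} would give $\varphi_2^j(I_a(Y))=0$ for all $j>2c-2$,
a contradiction.

(2) If $I_t(Y)$ is the radical of a licci ideal, then
Proposition~\ref{licci}, Lemma~\ref{phi} and (\ref{obs}) give
$c+e-2\leq c+1$. This means that $(a-t)+(b-t)\leq 1$, so $t=a$ and
$b=a+1$.

(3) Suppose that a Gorenstein scheme $Z$ has the same support as
$V(I_{m-1}(W))$ in a Zariski neighborhood of the origin. Choose an
invertible symmetric matrix $D$ of size $m-3$ such that
$x={\rm diag}(D,0)$ lies in this neighborhood. Let $V\cong\CC^6$ be the
space of matrices ${\rm diag}(D,W')$, with $W'$ symmetric of size three.
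Near $x$, the scheme $Z\cap V$ is supported on the locus
${\rm rk}\,W'\leq 1$, which is $\CC^3/\pm 1$. The intersection is proper,
so $Z\cap V$ is Gorenstein of codimension three at $x$. But
$$H^2_{\{x\}}(Z\cap V,\FF_2)=H^1(\mathbb{RP}^5,\FF_2)\neq 0,$$
which contradicts Proposition~\ref{three}.
\end{proof}

In the language of liaison, parts (1) and (3) have the following
consequence.

\begin{cor}
Let $X$ be defined by the maximal minors of a generic $a\times b$ matrix
with $2\leq a<b$, or by the submaximal minors of a generic symmetric
matrix of size at least three. Then every scheme that is directly
G-linked to $X$ has an irreducible component other than $X$.
\end{cor}

All these varieties are glicci, by \cite{kmmnp} and \cite{go}. Our last
example shows how closely Theorem~\ref{supp} depends on the ambient
space.

\begin{ex}\label{last}
Let $e\geq 1$. Consider $\PP^1\times\PP^e$ as a divisor $D$ of class
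$(0,1)$ on $T=\PP^1\times\PP^{e+1}\subset\PP^{2e+3}$, and let $X=eD$.
Since $K_T=(-2,-e-2)$, we have $X\sim-K_T-2H$. As $T$ is arithmetically
Cohen-Macaulay, $I_X/I_T$ is a shift of the canonical module of its
coordinate ring. So $X$ is arithmetically Gorenstein. It has codimension
$c=e+2$, dimension $c-1$, and $b_2(X)=2$. Hence Corollary~\ref{betti}(2)
is sharp for every odd $c$.

The example also shows that $\PP^1\times\PP^e$ supports an arithmetically
Gorenstein scheme once two variables are added. If $e$ is even, one
variable is not enough. Indeed, in $\PP^{2e+2}$ both the dimension and
the codimension of $\PP^1\times\PP^e$ equal the odd number $e+1$, and
Corollary~\ref{betti}(2) applies.
\end{ex}

\begin{thebibliography}{99}

\bibitem{ba} W. Barth, Transplanting cohomology classes in
complex-projective space, Amer. J. Math. 92 (1970).

\bibitem{bbd} A. Beilinson, J. Bernstein, P. Deligne, Faisceaux pervers,
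Ast\'erisque 100 (1982).

\bibitem{bs} W. Bruns, R. Schw\"anzl, The number of equations defining a
determinantal variety, Bull. London Math. Soc. 22 (1990).

\bibitem{bv} W. Bruns, U. Vetter, Determinantal rings, Lecture Notes in
Math. 1327, Springer (1988).

\bibitem{be} D. Buchsbaum, D. Eisenbud, Algebra structures for finite
free resolutions, and some structure theorems for ideals of codimension
3, Amer. J. Math. 99 (1977).

\bibitem{cu} S. D. Cutkosky, Purity of the branch locus and Lefschetz
theorems, Compositio Math. 96 (1995).

\bibitem{dt} H. Dao, S. Takagi, On the relationship between depth and
cohomological dimension, Compositio Math. 152 (2016).

\bibitem{de} P. Deligne, Th\'eorie de Hodge III, Publ. Math. IH\'ES 44
(1974).

\bibitem{ehs} D. Eisenbud, R. Hartshorne, F.-O. Schreyer, Twenty points
in $\PP^3$, arXiv:1212.1841.

\bibitem{fa} G. Faltings, \"Uber lokale Kohomologiegruppen hoher Ordnung,
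J. Reine Angew. Math. 313 (1980).

\bibitem{go} E. Gorla, The G-biliaison class of symmetric determinantal
schemes, J. Algebra 310 (2007).

\bibitem{ho} R. Hartshorne, A. Ogus, On the factoriality of local rings
of small embedding codimension, Comm. Algebra 1 (1974).

\bibitem{he} J. Herzog, Ein Cohen-Macaulay-Kriterium mit Anwendungen auf
den Konormalenmodul und den Differentialmodul, Math. Z. 163 (1978).

\bibitem{hsv} J. Herzog, A. Simis, W. Vasconcelos, Approximation
complexes of blowing-up rings, J. Algebra 74 (1982).

\bibitem{hu} C. Huneke, Linkage and the Koszul homology of ideals, Amer.
J. Math. 104 (1982).

\bibitem{kl} H. Kleppe, D. Laksov, The algebraic structure and
deformation of Pfaffian schemes, J. Algebra 64 (1980).

\bibitem{kmmnp} J. O. Kleppe, J. Migliore, R. M. Mir\'o-Roig, U. Nagel,
C. Peterson, Gorenstein liaison, complete intersection liaison invariants
and unobstructedness, Mem. Amer. Math. Soc. 154 (2001).

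\bibitem{mss} L. Ma, K. Schwede, K. Shimomoto, Local cohomology of Du
Bois singularities and applications to deformations in families,
Compositio Math. 153 (2017).

\bibitem{mn} J. Migliore, U. Nagel, Glicci ideals, Compositio Math. 149
(2013).

\bibitem{mp} M. Musta\c{t}\u{a}, M. Popa, Hodge filtration on local
cohomology, Du Bois complex and local cohomological dimension, Forum
Math. Pi 10 (2022).

\bibitem{re} I. Reiten, The converse to a theorem of Sharp on Gorenstein
modules, Proc. Amer. Math. Soc. 32 (1972).

\bibitem{so} S. Somasundaram, Gorenstein linkage of ideals and doubly
layered filtrations of MCM modules, arXiv:2611.21901.

\bibitem{va} M. Varbaro, Cohomological and projective dimensions,
Compositio Math. 149 (2013).

\bibitem{wa} M. E. Walker, Total Betti numbers of modules of finite
projective dimension, Ann. of Math. 186 (2017).

\bibitem{we} J. Weyman, Resolutions of the exterior and symmetric powers
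of a module, J. Algebra 58 (1979).

\end{thebibliography}

\end{document}
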